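# A short proof of the Jin–Rubinstein–Tian stability criterion for big line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Rubinstein and Tian extended the Tian–Odaka–Sano criterion to all big line bundles and all volume quantiles. We prove their theorem in full by a single comparison. Shrink the Okounkov body towards a lowest point, and compare the part left uncovered with the top cap of the same volume. The proof needs no slicing, no Brunn–Minkowski inequality and no inequality for concave functions. It also extends their sub-barycenter inequality to star-shaped sets and determines its equality case for convex bodies.

## 1. Introduction

### The invariants

We use the definitions of [JRT]. Let $X$ be a normal complex projective variety of dimension $n\ge 1$ with klt singularities, and let $L$ be a big line bundle on $X$. Let $F$ be a prime divisor over $X$, with log discrepancy $A(F)>0$.

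On a smooth projective model of $X$ containing $F$, choose an admissible flag whose divisor is $F$. Its valuation $\nu$ assigns to each nonzero $s\in H^0(X,kL)$ a vector in $\mathbb Z_{\ge0}^n$ with first coordinate $\operatorname{ord}_F(s)$. The *Okounkov body* $\Delta$ is the closed convex hull of the points $\nu(s)/k$, for $k\geq 1$. It is compact and has volume $\operatorname{vol}(L)/n!>0$ [LM, §1 and Theorem A].

Let $p:\mathbb R^n\to\mathbb R$ be the first coordinate. By the definition of $\Delta$, the minimal and maximal vanishing orders of $L$ along $F$ are

$$
\sigma(F):=\inf_{k,s}\frac{\operatorname{ord}_F(s)}{k}=\min_\Delta p,
\qquad
S_0(F):=\sup_{k,s}\frac{\operatorname{ord}_F(s)}{k}=\max_\Delta p .
$$

For $0<\tau\le1$, let $S_\tau(F)$ be the mean of $p$ over the cap $\Delta\cap\{p\ge t\}$, where $t$ is chosen so that the cap has volume $\tau|\Delta|$. Thus $S_1(F)>0$ is the mean of $p$ over $\Delta$, the usual expected vanishing order.

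Put

$$
\kappa_\tau=\frac{1-\tau}{\tau}\Bigl(1-(1-\tau)^{1/n}\Bigr),
\qquad
c_\tau=1+\kappa_\tau=\frac{1-(1-\tau)^{(n+1)/n}}{\tau}
\qquad(0<\tau\le1).
$$

These extend continuously to $\tau=0$, with $\kappa_0=1/n$ and $c_0=(n+1)/n$. For $\tau\in[0,1]$, set

$$
\tilde\delta_\tau=\inf_F\frac{A(F)}{S_\tau(F)+\kappa_\tau\,\sigma(F)},
\qquad
\delta=\inf_F\frac{A(F)}{S_1(F)} .
$$

The ratios are unchanged when $\operatorname{ord}_F$ is rescaled, so these are also the infima over all divisorial valuations. The number $\tilde\delta_0$ is the invariant $\tilde\alpha$ of [JRT]. The number $\delta$ is the Fujita–Odaka invariant [FO], in the valuative form of [BJ] that is also used in [JRT]. As in [JRT], the conditions $\delta\ge1$ and $\delta>1$ are referred to as Ding semistability and Ding stability of $(X,L)$.

### The theorem

**Theorem** (Jin–Rubinstein–Tian [JRT, Theorem 1.11]). *For every $\tau\in[0,1]$ we have $\delta\ge c_\tau\tilde\delta_\tau$. In particular, suppose that for some $\tau\in[0,1]$,*

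$$
\tilde\delta_\tau\ \ge\ \frac1{c_\tau}=
\begin{cases}
\dfrac{n}{n+1}, & \tau=0,\\[2ex]
\dfrac{\tau}{1-(1-\tau)^{(n+1)/n}}, & 0<\tau\le1 .
\end{cases}
$$

*Then $\delta\ge1$. If the hypothesis holds with strict inequality, then $\delta>1$.*

### Previous work

Tian [Ti] proved that a Fano manifold with $\alpha>n/(n+1)$ has a Kähler–Einstein metric. Odaka and Sano [OS] proved the counterpart for K-stability of $\mathbb Q$-Fano varieties. For ample $L$, the inequality $\delta\ge\frac{n+1}{n}\alpha$ comes from work of Fujita [Fu, Proposition 2.1] and Blum–Jonsson [BJ, Theorem A]. Fujita's argument uses the barycenter inequality of Neumann [Ne] and Hammer [Ha].

For big $L$ and arbitrary $\tau$, the theorem was announced in [JRT0] and proved in [JRT]. That is the only earlier proof I know of. It has three stages.

1. Slice $\Delta$ by the level sets of $p$. By the Brunn–Minkowski inequality, the function $f(s)=|\Delta\cap\{p=\sigma+s\}|^{1/(n-1)}$ is concave.
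2. Prove a functional Neumann–Hammer inequality for concave functions [JRT, Proposition 2.3]. This uses an auxiliary rescaled function, a pointwise comparison with $f$, a bound on the rescaled cutoff, and a chain of integral estimates.
3. Translate the result back into an inequality between $S_\tau$, $S_1$ and $\sigma$ [JRT, Proposition 3.1].

### What is new

The proof in Section 2 replaces these stages by one comparison between two subsets of $\Delta$ of equal volume. It uses only the definition of convexity and the scaling of volume under a homothety. It does not use the classical Neumann–Hammer inequality, even for $\tau=0$.

The proof also explains the correction term $\kappa_\tau\sigma$. The quantity $c_\tau S_1-\kappa_\tau\sigma$ is *exactly* the mean of $p$ over an explicit subset of $\Delta$ of relative volume $\tau$, and $S_\tau$ is the largest such mean.

The ingredients are elementary and standard. Comparing a body with a homothetic copy is a common device in convexity, and the ratio $(1-\tau)^{1/n}$ already occurs in the one-variable rescaling of [JRT]. The optimality of the cap is the simplest case of the bathtub principle [LL, Theorem 1.14], and we include its one-sentence proof. The simplification comes from applying the homothety to the body itself, which makes the slices and their concavity unnecessary.

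## 2. Proof of the theorem

Fix $F$ and drop it from the notation. We show that

$$
S_\tau+\kappa_\tau\sigma\ \ge\ c_\tau S_1\qquad(0\le\tau\le1). \tag{1}
$$

Scale Lebesgue measure so that $|\Delta|=1$. First let $0<\tau\le1$, and put $\lambda=(1-\tau)^{1/n}$. Choose $a\in\Delta$ with $p(a)=\sigma$, and set

$$
\Delta'=(1-\lambda)a+\lambda\Delta .
$$

By convexity, $\Delta'\subset\Delta$. By scaling,

$$
|\Delta'|=\lambda^n=1-\tau,
\qquad
\int_{\Delta'}p=\lambda^n\bigl((1-\lambda)\sigma+\lambda S_1\bigr).
$$

So $E=\Delta\setminus\Delta'$ has volume $\tau$, as does the cap $C=\Delta\cap\{p\ge t\}$ that defines $S_\tau$. The sets $C\setminus E$ and $E\setminus C$ therefore have equal volume, with $p\ge t$ on the first and $p<t$ on the second. Hence

$$
\tau S_\tau=\int_Cp\ \ge\ \int_Ep
=(1-\lambda^{n+1})S_1-\lambda^n(1-\lambda)\sigma
=\tau\,(c_\tau S_1-\kappa_\tau\sigma). \tag{2}
$$

This is (1) for $\tau>0$. Since $S_0\ge S_\tau$, we also have $S_0+\kappa_\tau\sigma\ge c_\tau S_1$. Letting $\tau\to0$ gives (1) for $\tau=0$.

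As $A>0$ and $S_1>0$, inequality (1) gives

$$
\frac{A}{S_1}\ \ge\ c_\tau\,\frac{A}{S_\tau+\kappa_\tau\sigma}\ \ge\ c_\tau\tilde\delta_\tau .
$$

Taking the infimum over $F$ yields $\delta\ge c_\tau\tilde\delta_\tau$. Both the strict and the non-strict criteria follow. $\qquad\blacksquare$

## 3. Further consequences

This section is not needed for the theorem. It shows that the same comparison gives the companion inequalities of [JRT], and somewhat more.

### Sub-barycenters of star-shaped sets

Let $K\subset\mathbb R^n$ be a compact set of positive volume, and let $p$ be a nonzero linear function. For $0<\tau\le1$, let $m_\tau$ be the mean of $p$ over a cap $C=K\cap\{p\ge t\}$ of volume $\tau|K|$.

**Proposition.** *Suppose that $K$ is star-shaped about a point $a\in K$. Then, for $0<\tau\le 1$,*

$$
m_\tau-p(a)\ \ge\ c_\tau\bigl(m_1-p(a)\bigr), \tag{3}
$$

$$
m_\tau\ \ge\ (1-\tau^{1/n})\,p(a)+\tau^{1/n}m_1 . \tag{4}
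$$

*Suppose in addition that $K$ is convex, $p(a)=\min_Kp$ and $0<\tau<1$. Then equality holds in (3) if and only if $K$ is the convex hull of $a$ and the face $B=K\cap\{p=\max_Kp\}$.*

*Proof.* Put $\lambda=(1-\tau)^{1/n}$ and $K'=(1-\lambda)a+\lambda K$. The derivation of (2), with $p(a)$ in place of $\sigma$, uses only the inclusion $K'\subset K$. This inclusion holds because $K$ is star-shaped about $a$. Since $c_\tau=1+\kappa_\tau$, we obtain (3).

For (4), compare $C$ in the same way with the subset $(1-\tau^{1/n})a+\tau^{1/n}K$ of $K$. This subset has volume $\tau|K|$, and the mean of $p$ over it is the right side of (4).

For the equality case, translate so that $a=0$, and put $T=\max_Kp$. Let $E=K\setminus\lambda K$. Since $p<t$ on $E\setminus C$, the comparison in (2) is an equality exactly when $E$ and $C$ agree up to a null set. Two convex bodies that agree up to a null set are equal, so this condition is

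$$
\lambda K=K\cap\{p\le t\}. \tag{5}
$$

If $K$ is the convex hull of $0$ and $B$, then (5) holds with $t=\lambda T$.

Conversely, assume (5). Comparing the maxima of $p$ on its two sides gives $t=\lambda T$. Let $y\ne0$ be the last point of $K$ on a ray from $0$. If $p(y)<T$, choose $\mu\in(\lambda,1)$ with $\mu\,p(y)\le\lambda T$. Then (5) gives $\mu y\in\lambda K$, so $(\mu/\lambda)y\in K$. This contradicts the choice of $y$. Hence every such $y$ lies in $B$, and $K$ is the convex hull of $0$ and $B$. $\qquad\blacksquare$

For a convex body, taking $a$ to minimize $p$ in (3) gives the first inequality of the generalized Neumann–Hammer theorem [JRT, Theorem 2.2]. Replacing $p$ by $-p$ gives the second. Taking $K=\Delta$ and $a$ to maximize $p$ in (4) gives

$$
S_\tau\ge(1-\tau^{1/n})S_0+\tau^{1/n}S_1,
$$

which is the generalized Fujita inequality of the second kind [JRT, Proposition 4.1].

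### The interpolating criterion

Bernoulli's inequality $(1-\tau)^{1/n}\le1-\tau/n$ gives $\kappa_\tau\ge(1-\tau)/n$. Therefore

$$
\frac1{c_\tau}\ \le\ \frac{n}{n+1-\tau}\ \le\ \frac{n}{n+1-\tau^{1/n}}\qquad(0\le\tau\le1).
$$

By the theorem, $\tilde\delta_\tau\ge n/(n+1-\tau^{1/n})$ implies $\delta\ge1$, and likewise with strict inequalities. This is the criterion of [JRT, Remark 4.3].
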